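\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\git}{/\!\!/}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bM}{\mathbf{M}}

\begin{document}

\title[A short proof of the nonexistence of a crepant resolution]
{A short proof that some moduli spaces of sheaves on an abelian
surface have no crepant resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_J(2,0,2n)$ be the moduli space of semistable sheaves of rank
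$2$ with $c_1=0$ and $c_2=2n$ on a generically polarized abelian
surface $J$. We give a short proof of the theorem of Choy and Kiem
that this space has no crepant resolution, projective or not, when
$n\ge 2$. By unique factorization, a crepant resolution would lift
locally to the Quot scheme. The lifts would select one summand of
each strictly semistable sheaf $A\oplus B$ with $A\not\cong B$. No
such selection can be continuous, because the ordered pairs $(A,B)$
form a connected space.
\end{abstract}

\maketitle

\section{Introduction}

Irreducible symplectic manifolds are one of the three kinds of
factors in the Beauville--Bogomolov decomposition, and few of them
are known. To the two series of Beauville \cite{Bea83}, O'Grady
added examples of dimensions $10$ and $6$ \cite{OG99,OG03}. He
obtained them from symplectic resolutions of the moduli spaces
$M_{K3}(2,0,4)$ and $M_{Ab}(2,0,2)$ of semistable sheaves on a K3
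surface and on an abelian surface. (The three entries are the rank,
$c_1$ and $c_2$.) His work led to the following question.

\begin{question}\label{question}
Do these moduli spaces still have symplectic resolutions for larger
even values of $c_2$?
\end{question}

They do not. For K3 surfaces this was shown by Kaledin and Lehn
\cite{KL} and by Choy and Kiem \cite{CK04}. For abelian surfaces it
is the main result of Choy and Kiem \cite{CK06}, who compute the
stringy E-function on Kirwan's desingularization. Kaledin, Lehn and
Sorger \cite{KLS} treated all ranks, by what has become the
standard argument. They show that the Quot scheme is a local
complete intersection which is regular in codimension three, apply
Grothendieck's factoriality theorem, and descend local factoriality
to the moduli space. They then use that a locally factorial variety
whose singular locus has codimension at least four has no
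symplectic resolution. The aim of this paper is to give a shorter
and more elementary proof of the theorem of \cite{CK06}.

Throughout, $n\ge 2$ and $J$ is a complex abelian surface with an
ample divisor $\Theta$ which is generic in the following sense.

\begin{assumption}\label{generic}
No divisor $D$ on $J$ satisfies both $D\cdot\Theta=0$ and
$-2n\le D^2<0$.
\end{assumption}

We write $\bM=M_J(2,0,2n)$ for the moduli space defined by
Gieseker semistability with respect to $\Theta$. It is a normal
irreducible projective variety of dimension $8n+2$, and its
canonical divisor is trivial \cite{Gi77,Muk84,Yo01,Yo03}. A
\emph{resolution} is a proper birational morphism $\pi:Y\to\bM$
from a smooth variety. It is \emph{crepant} if $K_Y=\pi^*K_\bM$.

\begin{theorem}[Choy--Kiem]\label{main}
For every $n\ge 2$, the variety $\bM$ admits no crepant resolution.
\end{theorem}

A symplectic form on $Y$ trivializes $K_Y$, so the abelian case of
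Question \ref{question} follows.

\begin{corollary}
For $n\ge 2$, no resolution of $\bM$ carries a holomorphic
symplectic form.
\end{corollary}

The idea is to attach to a point of a crepant resolution an actual
sheaf, rather than an S-equivalence class. Recall that $\bM$ is a
good quotient $q:Q\to\bM$ of an open subscheme $Q$ of a Quot scheme
by $G=PGL(N)$. Let $\cE$ be the universal quotient sheaf on
$Q\times J$. Two points $x,x'\in Q$ lie in the same orbit if and
only if $\cE_x\cong\cE_{x'}$. By a \emph{lift} of $\pi$ at $y\in Y$
we mean a germ of a holomorphic map $s:(Y,y)\to Q$ with
$q\circ s=\pi$.

\begin{proposition}\label{key}
Let $\pi:Y\to\bM$ be a crepant resolution. Suppose that
$\pi(y)=[A\oplus B]$, where $A$ and $B$ are non-isomorphic sheaves
of rank one. Then $\pi$ has a lift $s$ at $y$. Up to isomorphism
the sheaf $F_y=\cE_{s(y)}$ does not depend on $s$, and it is not
isomorphic to $A\oplus B$.
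\end{proposition}

Thus exactly one of $A$ and $B$ is a subsheaf of $F_y$. Since
$(A,B)$ can be deformed to $(B,A)$, this leads to a contradiction.

The proposition comes from writing a matrix of rank one over the
factorial ring $\cO_{Y,y}$ as a column times a row, and from two
dimension counts. The tools are Mukai's form, Luna's slice theorem
and the second order obstruction to deforming a sheaf. We do not
need to find the local equations of $\bM$, to show that $\bM$ is
terminal or factorial, or to study the most singular points
$[A\oplus A]$. The tools are recalled in section \ref{sec:prelim}
and the lifts are constructed in section \ref{sec:lifts}.
Proposition \ref{key} and Theorem \ref{main} are proved in section
\ref{sec:proof}.

That the exchange of two summands can obstruct a resolution is not
a new idea. Kaplan and Schedler \cite[\S4.1]{KS23} give an example,
among quiver varieties, in which a loop exchanging two simple
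summands also exchanges the two local projective crepant
resolutions; see also \cite{KS25}. Our last step is a form of their
monodromy obstruction. What we add is Proposition \ref{key}. It
takes the place of both the identification of the singularity and
the classification of its crepant resolutions, and it requires no
projectivity. The slice at $A\oplus B$ and the quadric in Lemma
\ref{quadric} appear in O'Grady's work \cite[\S1.4]{OG97}.

\section{Some properties of the moduli space and the Quot scheme}
\label{sec:prelim}

The material of this section is standard. We use the Euclidean
topology.

Let $X=J^{[n]}\times\mathrm{Pic}^0(J)$. It is a connected manifold
of dimension $2n+2$ \cite{Fo68}, and it parametrizes a flat family
of pairwise non-isomorphic stable sheaves $I_Z\otimes\xi$. The
Jordan--H\"older factors of a strictly semistable sheaf in $\bM$
belong to $X$. Indeed, they have the form $I_{Z_1}(D_1)$ and
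$I_{Z_2}(D_2)$, where
\[
c_1(D_2)=-c_1(D_1),\qquad D_1\cdot\Theta=0,\qquad
2n=\ell(Z_1)+\ell(Z_2)-D_1^2 .
\]
Assumption \ref{generic} and the Hodge index theorem give
$c_1(D_1)=0$, and then $\ell(Z_1)=\ell(Z_2)=n$ because the two
factors have the same Euler characteristic. So the complement of
the stable locus $\bM^s$ is the image of $X\times X$, and its
codimension is at least $4n-2\ge2$.

By \cite{Muk84}, $\bM^s$ is smooth and carries a symplectic form
$\omega$. Hence $\omega^{4n+1}$ trivializes $K_\bM$, and on a
crepant resolution $\pi^*\omega^{4n+1}$ extends to a nowhere
vanishing form. Moreover, there is a K\"ahler $2$-form
$\sigma\in H^0(Q,\Omega^2_Q)$, defined on all of $Q$, with
\begin{equation}\label{sigma}
\sigma=q^*\omega\quad\text{on } q^{-1}(\bM^s).
\end{equation}
This is how $\omega$ is constructed in \cite[Chapter 10]{HL}. The
form $\sigma$ is the K\"unneth component in
$H^0(Q,\Omega^2_Q)\otimes H^2(J,\cO_J)$ of the trace of the square
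of the Atiyah class of $\cE$. The definition does not need $Q$ to
be smooth. It needs only a finite locally free resolution of $\cE$,
which exists because $\cE$ is flat over $Q$ and $J$ is smooth.

Now let $A\ne B$ be points of $X$, and put $F=A\oplus B$. The group
$T=\mathrm{Aut}(F)/\cc^*\cong\cc^*$ acts by conjugation on
$V=\Ext^1(F,F)$, with weights $0$, $1$ and $-1$ on the summands
\begin{gather*}
V_0=\Ext^1(A,A)\oplus\Ext^1(B,B),\\
V_+=\Ext^1(B,A),\qquad V_-=\Ext^1(A,B).
\end{gather*}
The Euler pairing of any two sheaves in $X$ is $-2n$. So stability
and Serre duality give
\[
\dim V_0=4n+4,\qquad \dim V_+=\dim V_-=2n .
\]
The quotient $V\git T$ consists of the pairs
$(c,z)\in V_0\times(V_+\otimes V_-)$ with $\mathrm{rank}\,z\le1$,
and the quotient map is
\[
p:V\to V\git T,\qquad p(c,a,b)=(c,\,a\otimes b).
\]
Its fiber over a point with $z\ne0$ is a single orbit. We use the
slice theorem in the following analytic form.

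\begin{theorem}[Luna]\label{luna}
There are open neighborhoods $U$ of $[F]$ in $\bM$ and $U'$ of $0$
in $V\git T$, a $T$-invariant closed analytic subspace
$S\subset p^{-1}(U')$ containing $0$, and a $G$-equivariant
isomorphism
\[
G\times^TS\cong q^{-1}(U).
\]
It identifies $S$ with a subspace of $Q$, and $U$ with the closed
subspace $p(S)$ of $U'$, so that $q|_S=p|_S$. We have
$\cE_0\cong F$, and the Kodaira--Spencer map $T_0S\to\Ext^1(F,F)$
is the inclusion $T_0S\subset V$.
\end{theorem}

\begin{proof}
We recall how this follows from the algebraic statement
\cite{Lu73}. A point $o\in Q$ with $\cE_o\cong F$ has closed orbit
and stabilizer $T$. So there is a $T$-invariant affine subscheme
$S'\ni o$ such that $S'\git T\to\bM$ is \'etale and
$G\times^TS'\cong Q\times_\bM(S'\git T)$. The Kodaira--Spencer map
identifies $T_oS'$ with $V$ equivariantly; see
\cite[(1.2.3), (1.4.16)]{OG97} or \cite[\S\S2.5--2.6]{KLS}.

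It remains to move $S'$ into $V$. Embed it equivariantly as a
closed subscheme of a representation $V\oplus V'$, with $o$ at the
origin and tangent space $V$. By complete reducibility, there is an
equivariant polynomial map $f:V\oplus V'\to V'$ which vanishes on
$S'$ and whose linear part is the projection. The map
$(v,v')\mapsto(v,f(v,v'))$ is equivariant, is \'etale at $0$, and
sends $S'$ into $V$. By the fundamental lemma of \cite{Lu73}, it is
the base change of an \'etale map of quotients near
$0\in(V\oplus V')\git T$. Hence it is biholomorphic over small
neighborhoods of that point.
\end{proof}

\section{Local lifts of a crepant resolution}\label{sec:lifts}

Let $\pi:Y\to\bM$ be a crepant resolution, and let $y\in Y$ lie
over $[A\oplus B]$ with $A\ne B$ in $X$. We keep the notation of
Theorem \ref{luna}. Crepancy is used only through the next lemma.

\begin{lemma}\label{immersion}
Every lift $s$ of $\pi$ at $y$ is an immersion.
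\end{lemma}

\begin{proof}
By \eqref{sigma}, the holomorphic form $s^*\sigma$ agrees with
$\pi^*\omega$ on a dense open set. Since $\pi$ is crepant,
$(s^*\sigma)^{4n+1}$ does not vanish at $y$. So $s^*\sigma$ is
nondegenerate at $y$, and $ds_y$ is injective.
\end{proof}

\begin{lemma}\label{factor}
There is a lift of $\pi$ at $y$ with values in $S$. It is unique up
to the action of a holomorphic germ $t:(Y,y)\to T$.
\end{lemma}

\begin{proof}
The ring $R$ of germs of holomorphic functions at $y$ is factorial,
because $Y$ is smooth. Choose bases of $V_+$ and $V_-$, and write
$\pi=(c,z)$ near $y$ by means of $U\subset V\git T$. Then $z$ is a
matrix over $R$ of rank at most one. It is not zero, since $\pi$ is
birational and $\dim V_0<\dim Y$.

Divide a nonzero column of $z$ by the greatest common divisor of
its entries, and call the result $a$. As the entries of $a$ have no
common factor, any vector in $R^{2n}$ which is proportional to $a$
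over the field of fractions lies in $Ra$. Applied to the columns of
$z$, this gives
\[
z=a\otimes b\qquad\text{with } b\in R^{2n}.
\]
So $s=(c,a,b)$ is a map to $V$ with $p\circ s=\pi$. Where $z\ne0$,
the fiber of $p$ is one orbit and it meets $S$, so $s$ takes values
in $S$. By continuity $s$ takes values in $S$ everywhere, and it is
a lift.

Let $s'=(c,a',b')$ be any lift with values in $S$. From
$a'\otimes b'=a\otimes b$ we get $a'=ta$ and $b'=t^{-1}b$ for some
nonzero $t\in R$. Suppose that $t(y)=0$. By Lemma \ref{immersion},
$s'$ embeds the germ of the hypersurface $\{t=0\}$, of dimension
$8n+1$, into $V_0\oplus V_-$, of dimension $6n+4$. This is
impossible for $n\ge2$. Hence $t$ is a unit and $s'=t\cdot s$.
\end{proof}

\begin{lemma}\label{quadric}
A lift $s$ of $\pi$ at $y$ with values in $S$ satisfies $s(y)\ne0$.
\end{lemma}

\begin{proof}
Suppose that $s(y)=0$. By Lemma \ref{immersion}, the image $L$ of
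$ds_y$ has dimension $8n+2$, so it has codimension $2$ in $V$. Each
$e\in L$ is tangent to a holomorphic arc in $S$, and is therefore a
first order deformation of $F$ which extends to second order. The
obstruction to such an extension is the Yoneda square
\cite[(1.3.5)]{OG97}, so $e\circ e=0$ in $\Ext^2(F,F)$.

For $e=(0,a,b)$, the component of $e\circ e$ in
$\Ext^2(A,A)\cong\cc$ is $a\circ b$. By Serre duality this is a
nondegenerate quadratic form on $V_+\oplus V_-\cong\cc^{4n}$, so
its isotropic subspaces have dimension at most $2n$. But it
vanishes on $L\cap(V_+\oplus V_-)$, whose dimension is at least
$4n-2>2n$.
\end{proof}

\section{Nonexistence of a crepant resolution of $\bM$}
\label{sec:proof}

\begin{proof}[Proof of Proposition \ref{key}]
A lift exists by Lemma \ref{factor}. Since $G\times S\to q^{-1}(U)$
is a principal $T$-bundle, every lift has the form $g\cdot s$,
where $g:(Y,y)\to G$ is holomorphic and $s$ is a lift with values
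in $S$. By Lemma \ref{factor}, the values at $y$ of all lifts
therefore lie in one $G$-orbit, and $F_y$ is well defined. The
orbit which corresponds to $A\oplus B$ meets $S$ only at $0$. So
$F_y\not\cong A\oplus B$ by Lemma \ref{quadric}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\pi:Y\to\bM$ is a crepant resolution, and put
\[
W=\{(y,A,B)\in Y\times X\times X\ |\ A\ne B,\ \pi(y)=[A\oplus B]\}.
\]
The projection from $W$ to the complement of the diagonal in
$X\times X$ is a base change of $\pi$, so it is proper and
surjective. Its fibers are connected by Zariski's main theorem, as
$\bM$ is normal. Its target is connected too. Hence $W$ is nonempty
and connected.

Consider the subsets
\[
W_1=\{\Hom(A,F_y)\ne0\},\qquad W_2=\{\Hom(B,F_y)\ne0\}
\]
of $W$. A lift $s$ at one point is also a lift at all nearby
points, so locally on $W$ the sheaves $F_y\cong\cE_{s(y)}$ form a
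flat family. By semicontinuity, $W_1$ and $W_2$ are closed. They
cover $W$, because the Jordan--H\"older factors of $F_y$ are $A$
and $B$. They are disjoint: since $A$ and $B$ are stable and not
isomorphic, nonzero maps from both to $F_y$ would give an
isomorphism $A\oplus B\to F_y$, contrary to Proposition \ref{key}.
Finally, the involution $(y,A,B)\mapsto(y,B,A)$ exchanges $W_1$ and
$W_2$, so neither is empty. This contradicts the connectedness of
$W$.
\end{proof}

\begin{remark}
The inequalities $8n+1>6n+4$ and $4n-2>2n$ in Lemmas \ref{factor}
and \ref{quadric} both fail for $n=1$, which is the case resolved
by O'Grady \cite{OG03}. For $n\ge2$ we never used the points
$[A\oplus A]$. So even the complement of these points in $\bM$ has
no crepant resolution.
\end{remark}

\begin{remark}
The proof applies to $M_{K3}(2,0,2m)$ with $m\ge3$ and a generic
polarization. Take for $X$ the Hilbert scheme of $m$ points on the
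K3 surface, and put $n=m-1$. Then $\dim X=2n+2$, the Euler pairing
on $X$ is $-2n$, and the moduli space is normal and irreducible of
dimension $8n+2$. Sections \ref{sec:lifts} and \ref{sec:proof} hold
word for word, and we recover the nonexistence theorems of
\cite{CK04,KL}.
\end{remark}

\end{document}
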